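\documentclass{amsart}
\usepackage{amssymb}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\Sim}{\mathbf{Sim}}
\DeclareMathOperator{\gr}{gr}

\title{Classifying singularities by means of general elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Schoutens's theorem that the similarity classes of Noetherian local rings form a Polish space for the jet metric. By adjoining general lifts of residue classes in a prescribed order, we attach to each ring a function on a fixed countable set. This function is a complete invariant, and it can be read off from the jets. The proof needs neither ultraproducts nor completions along residual extensions. We also show that in positive characteristic, similarity must be taken to be the equivalence relation generated by scalar extensions.
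\end{abstract}

\maketitle

\section{Introduction}

To classify a collection of objects is to give each of them an invariant, taken from a well-understood space, so that two objects get the same invariant exactly when we wish to identify them. In descriptive set theory the well-understood spaces are the \emph{Polish} ones, that is, the complete separable metric spaces, and a classification is \emph{smooth} if the invariant can be assigned in a Borel way. Schoutens \cite{Sch} showed that this can be done for germs of points on Noetherian schemes, once the arithmetic of the residue field is disregarded.

Throughout, \emph{local ring} means commutative Noetherian local ring. A \emph{scalar extension} is a flat local homomorphism $(R,\m)\to(S,\n)$ with $\m S=\n$. \emph{Similarity}, written $\approx$, is the equivalence relation generated by scalar extensions. We write $[R]$ for the class of $R$, and $\Sim$ for the collection of all classes. The \emph{$n$-th jet} of $R$ is $J^nR:=R/\m^n$. Similar rings have similar jets, so we may put
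\begin{equation}\label{eq:d}
d([R],[S]):=\inf\{2^{-n}\mid n=0\text{ or }J^nR\approx J^nS\}.
\end{equation}
This is a non-archimedean semi-metric, and for $n\geq1$ it is at most $2^{-n}$ if and only if $J^nR\approx J^nS$. We will prove the main theorem of \cite{Sch}, Theorem~6.6 there, with no restriction on characteristics or residue fields.

\begin{maintheorem}
The space $(\Sim,d)$ is Polish. In particular, similarity is smooth.
\end{maintheorem}

The definitions need one comment. In \cite[\S4]{Sch}, two rings are called similar if they have a common scalar extension, and this is asserted to be an equivalence relation. In residue characteristic zero the assertion is correct, and our relation and metric are those of \cite{Sch}. In characteristic $p$, transitivity fails (Example~\ref{E:p}), so one has to pass to the generated relation to have a quotient at all. The comparison is made in \S\ref{s:var}, where we also check that, transitivity apart, the theorem holds for the narrower relation too. The proof of the Main Theorem is contained in \S\S\ref{s:scal}--\ref{s:sim} and does not use \S\ref{s:var}.

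The only earlier proof known to me is the original one. It develops a theory of completions along residue field extensions from Cohen's structure theorems, and it obtains limits as separated quotients of ultraproducts. The related question whether jets determine a complete local ring up to \emph{isomorphism} was studied by van den Dries \cite{vdD}. The answer is positive when the residue field is algebraic over its prime field, and negative in general, by examples of Gabber.

Our proof rests on one observation. A residue class has no preferred lift to the ring, but it does have a preferred \emph{general} lift $c+t_1y_1+\dots+t_ey_e$. Here $c$ is any lift, the $y_j$ minimally generate the maximal ideal, and the $t_j$ are indeterminates. Other choices of $c$ and $y$ only amount to an affine substitution of the $t_j$. We adjoin, one at a time, general lifts of the coefficients of all linear relations that turn up in the graded ring. The orders of the polynomials in these lifts then form a complete invariant. Beyond this, we use the local flatness criterion and, only to count Artinian rings, Cohen's structure theorem.

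General elements of an ideal, and their uniqueness up to a substitution of the indeterminates, are taken from Rees and Sally \cite{RS}. The bookkeeping is the usual one from the L\"owenheim--Skolem theorem, and the count in Lemma~\ref{L:count} is essentially that of \cite{Sch}. What I believe to be new is the invariant of \S\ref{s:gen} and its use.

\section{Scalar extensions}\label{s:scal}

We write $\gr R=\bigoplus_n\gr_nR$, with $\gr_nR=\m^n/\m^{n+1}$. The \emph{order} of $a\in R$ is the supremum of all $n$ with $a\in\m^n$. The following two facts are standard.

\begin{lemma}\label{L:crit}
A local homomorphism $R\to S$ of local rings, with residue fields $\kappa\subseteq\lambda$, is a scalar extension if and only if $\gr R\otimes_\kappa\lambda\to\gr S$ is bijective.
\end{lemma}

\begin{proof}
By Nakayama's lemma, surjectivity in degree one means that $\m S$ is the maximal ideal of $S$. Granted this, the statement is the local flatness criterion \cite[Theorem 22.3]{Mat}.
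\end{proof}

In particular, scalar extensions preserve orders, Hilbert functions and minimal generating tuples of the maximal ideal.

\begin{lemma}\label{L:compl}
Let $A=I_0\supseteq I_1\supseteq\cdots$ be ideals in a commutative ring $A$, with $I_iI_j\subseteq I_{i+j}$. Suppose that $A/I_1$ is a field, over which $G:=\bigoplus_nI_n/I_{n+1}$ is generated by finitely many elements of degree one. Then $B:=\varprojlim A/I_n$ is a complete Noetherian local ring, with $J^nB=A/I_n$ and $\gr B=G$.
\end{lemma}

\begin{proof}
Lift the generators to a tuple $x$ in $I_1$, and let $B_n$ be the kernel of $B\to A/I_n$. Each element of $B_k$ is, modulo $B_{k+1}$, a form of degree $k$ in $x$. By successive approximation, $B_n$ is generated by the monomials of degree $n$ in $x$, so $B_n=B_1^n$. Thus $B$ is complete for the maximal ideal $B_1$, and hence local. It is Noetherian because its graded ring $G$ is \cite[Corollary 10.25]{AM}.
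\end{proof}

\subsection*{Adjoining indeterminates}
For a set $t$ of indeterminates, let $R(t)$ be the localization of $R[t]$ at $\m R[t]$. Its graded ring is $\gr R\otimes_\kappa\kappa(t)$. Let $R^*$ be the completion of $R(t)$ for the countable set $t=\{t_{ij}\mid i,j\geq1\}$. By the two lemmas, $R^*$ is a local ring, $R\to R^*$ is a scalar extension, and a scalar extension $R\to S$ induces a scalar extension $R^*\to S^*$. Moreover,
\begin{equation}\label{eq:star}
J^n(R^*)=(J^nR)^*\qquad\text{and}\qquad R^{**}\cong R^*,
\end{equation}
the latter by renaming indeterminates.

\section{General sequences}\label{s:gen}

Let $P:=\mathbb Z[X_1,X_2,\dots]$. A \emph{question} of degree $n\geq 0$ is a tuple $(n;f_0,\dots,f_r)$ with $r\geq1$ and $f_j\in P$. Substitute elements of a local ring $(T,\n)$ for the variables occurring in it. Suppose that the values of all the $f_j$ lie in $\n^n$, and that their classes in $\gr_nT$ satisfy
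\[
\bar f_0=u_1\bar f_1+\dots+u_r\bar f_r,\qquad
\text{with $\bar f_1,\dots,\bar f_r$ linearly independent over $T/\n$.}
\]
Then the \emph{answer} to the question is $u_1\in T/\n$. In all other cases the answer is $0$. The answer depends only on $J^{n+1}T$, and by Lemma~\ref{L:crit} it is preserved by scalar extensions.

Fix once and for all a list $q_1,q_2,\dots$ of all questions, such that $q_i$ involves only $X_1,\dots,X_{i-1}$. To get one, take any enumeration and insert copies of $(0;0,1)$ where needed.

\subsection*{The invariant}
Let $R$ be a local ring, and let $y$ be a column of $e$ elements minimally generating $\m$. Put $R_0:=R$ and $R_i:=R_{i-1}(t_i)$, where $t_i$ is the row $(t_{i1},\dots,t_{ie})$. Each $R_i\to R^*$ is a scalar extension. Define recursively
\[
a_i:=c_i+t_iy\in R_i,
\]
where $c_i\in R_{i-1}$ is any lift of the answer to $q_i$ at $(a_1,\dots,a_{i-1})$. We call $a=(a_1,a_2,\dots)$ a \emph{general sequence} for $R$. For $f\in P$, put
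\[
\nu_R(f):=\text{the order of $f(a)$ in $R^*$}\ \in\mathbb N\cup\{\infty\}.
\]
This order can also be computed in any $R_i$ that contains $f(a)$.

\begin{lemma}\label{L:inv}
The function $\nu_R$ is independent of the choices made, and depends only on $[R]$.
\end{lemma}

\begin{proof}
Let $\varphi\colon R\to S$ be a scalar extension, possibly the identity. Let $a_i=c_i+t_iy$ and $a_i'=c_i'+t_iy'$ be general sequences for $R$ and $S$. Since scalar extensions preserve orders, it suffices to extend $\varphi$ to scalar extensions $\varphi_i\colon R_i\to S_i$ sending $a_j$ to $a_j'$ for all $j\leq i$.

Both $\varphi(y)$ and $y'$ minimally generate the maximal ideal of $S$, so $y'=U\varphi(y)$ for an invertible matrix $U$ over $S$. Suppose that $\varphi_{i-1}$ has been found. It preserves the answer to $q_i$, so $c_i'-\varphi_{i-1}(c_i)=h\varphi(y)$ for some row $h$ over $S_{i-1}$. Therefore
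\[
a_i'=\varphi_{i-1}(c_i)+(h+t_iU)\varphi(y).
\]
Let $\varphi_i$ be the map $R_{i-1}(t_i)\to S_{i-1}(t_i)$ induced by $\varphi_{i-1}$, followed by the $S_{i-1}$-automorphism $t_i\mapsto h+t_iU$. It extends $\varphi_{i-1}$ and sends $a_i$ to $a_i'$.
\end{proof}

\begin{lemma}\label{L:jets}
For each $f\in P$, we have $\nu_R(f)=\lim_{N\to\infty}\nu_{J^NR}(f)$.
\end{lemma}

\begin{proof}
Suppose that $f$ involves only $X_1,\dots,X_i$, and let $N\geq2$ exceed the degrees of $q_1,\dots,q_i$. Reduction modulo $\m^N$ preserves the minimality of $y$ and the answers to these questions. So it takes $a_1,\dots,a_i$ to the first $i$ terms of a general sequence for $J^NR$. Hence $\min\{\nu_R(f),N\}=\min\{\nu_{J^NR}(f),N\}$.
\end{proof}

\subsection*{Recovering the ring}
Let $I_n:=\{f\in P\mid\nu_R(f)\geq n\}$, and put
\[
M(R):=\varprojlim P/I_n.
\]
This ring is built from $\nu_R$ alone.

\begin{proposition}\label{P:model}
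The ring $M(R)$ is Noetherian and local, and evaluation at $a$ induces a scalar extension $M(R)\to R^*$.
\end{proposition}

\begin{proof}
The ideal $I_n$ is the preimage of $\m^nR^*$ under evaluation. So evaluation induces a map $M(R)\to R^*$, and it makes $G:=\bigoplus_nI_n/I_{n+1}$ a graded subring of $\gr R^*$. In particular, $F:=P/I_1$ is a subring of the residue field $\kappa^*$ of $R^*$. The answer to every question at $a$ lies in $F$, since it is the residue of some $a_i$. The questions $(0;1,f)$ therefore show that $F$ is a field. Consider
\[
\gamma\colon G\otimes_F\kappa^*\to\gr R^*.
\]

We first show that $\gamma$ is injective. If not, some $F$-independent elements of some $I_n/I_{n+1}$ are dependent over $\kappa^*$. A minimal dependent subfamily gives a relation $\bar f_0=u_1\bar f_1+\dots+u_r\bar f_r$, with $r\geq1$ and $\bar f_1,\dots,\bar f_r$ independent over $\kappa^*$. Permuting $f_1,\dots,f_r$, we see that each $u_j$ is the answer to a question. So all $u_j$ lie in $F$, a contradiction.

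Next, choose $e$ indices $i$ for which $q_i$ has $f_0=0$, and hence answer $0$. For these, $a_i=(h_i+t_i)y$ with $h_i$ a row over $R_{i-1}$. The residue of $h_i+t_i$ satisfies no non-trivial linear equation over the residue field of $R_{i-1}$. The earlier chosen rows have their residues in that field, and do satisfy a common such equation, since there are fewer than $e$ of them. Thus the $e$ rows are residually independent, and the corresponding $a_i$ generate the maximal ideal of $R^*$.

Let $G'\subseteq G$ be the $F$-algebra generated by the classes of these $X_i$ in $I_1/I_2$. We have just seen that $\gamma$ maps $G'\otimes_F\kappa^*$ onto $\gr R^*$. As $\gamma$ is injective, $G'=G$ and $\gamma$ is bijective. Now apply Lemma~\ref{L:compl} and then Lemma~\ref{L:crit}.
\end{proof}

\begin{corollary}\label{C:inv}
We have $R\approx S$ if and only if $\nu_R=\nu_S$. In that case there is a scalar extension $M(R)\to S^*$.
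\end{corollary}

\begin{proof}
One direction is Lemma~\ref{L:inv}. If $\nu_R=\nu_S$, then $M(R)=M(S)$, and we have scalar extensions $R\to R^*\leftarrow M(R)\to S^*\leftarrow S$.
\end{proof}

\section{Similarity space}\label{s:sim}

By Corollary~\ref{C:inv}, we may regard $\Sim$ as a set of functions on $P$.

\begin{proposition}\label{P:metric}
The semi-metric $d$ is a metric.
\end{proposition}

\begin{proof}
If $J^NR\approx J^NS$ for all $N$, then $\nu_R=\nu_S$ by Lemmas~\ref{L:inv} and~\ref{L:jets}. Hence $R\approx S$ by Corollary~\ref{C:inv}.
\end{proof}

\begin{proposition}\label{P:complete}
The metric space $\Sim$ is complete.
\end{proposition}

\begin{proof}
It is enough to find a convergent subsequence of a given Cauchy sequence $([S_n])_{n\geq1}$. So we may assume that $J^nS_n\approx J^nS_{n+1}$ for all $n$. Put $M_n:=M(J^nS_n)$ and $A_n:=M_n^*$. Both rings are similar to $J^nS_n$, and in particular $J^nA_n=A_n$. Since
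\[
J^nM_{n+1}\approx J^nS_{n+1}\approx J^nS_n,
\]
Corollary~\ref{C:inv} gives a scalar extension $M_n\to(J^nM_{n+1})^*$. Applying $*$ and using \eqref{eq:star}, we get a scalar extension $A_n\to J^nA_{n+1}$.

Taking $n$-th jets of these maps gives, for each $n$, a chain of scalar extensions
\[
A_n\to J^nA_{n+1}\to J^nA_{n+2}\to\cdots.
\]
Let $L_n$ be its direct limit. Direct limits are exact, so $\gr L_n$ is the base change of $\gr A_n$ to the union of the residue fields. The maximal ideal of $L_n$ is nilpotent, so $L_n$ is an Artinian local ring, and it is a scalar extension of $A_n$ by Lemma~\ref{L:crit}. By construction, $J^nL_{n+1}=L_n$.

Filter $L:=\varprojlim L_n$ by the kernels of the maps $L\to L_n$. Its graded ring agrees with $\gr L_n$ in degrees less than $n$, so it is generated by the finite-dimensional space $\gr_1L_2$. By Lemma~\ref{L:compl}, $L$ is a local ring with $J^nL=L_n\approx J^nS_n$. Thus $d([L],[S_n])\leq2^{-n}$ for all $n$.
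\end{proof}

\begin{lemma}\label{L:count}
There is a countable collection of Artinian local rings such that every Artinian local ring has a common scalar extension with one of them.
\end{lemma}

\begin{proof}
Let $(A,\m)$ be local with $\m^n=0$. Every extension of the residue field is induced by a scalar extension \cite[$0_{\mathrm{III}}$, 10.3.1]{EGA}, so we may assume that the residue field $\kappa$ is perfect. Let $V(\kappa)$ be $\kappa$ in characteristic zero, and the ring of Witt vectors of length $n$ over $\kappa$ in characteristic $p$. By Cohen's structure theorem (\cite[\S\S28--29]{Mat}, \cite[Chapter II]{Ser}),
\[
A\cong V(\kappa)[x]/\big((x)^n+(g_1,\dots,g_s)\big)
\]
for a finite tuple of variables $x$ and polynomials $g_j$. The coefficients of the $g_j$ lie in $V(\kappa_0)$, where $\kappa_0\subseteq\kappa$ is the perfect closure of a finitely generated subfield. The same presentation over $V(\kappa_0)$ defines an Artinian local ring $A_0$. Now $V(\kappa_0)\to V(\kappa)$ is a scalar extension by Lemma~\ref{L:crit}, hence so is its base change $A_0\to A$. Up to isomorphism there are countably many such $\kappa_0$, each of them countable, and so there are countably many $A_0$.
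\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Propositions~\ref{P:metric} and~\ref{P:complete}, $\Sim$ is a complete metric space. The Artinian classes are dense, since $d([R],[J^nR])\leq2^{-n}$, and by Lemma~\ref{L:count} there are countably many. So $\Sim$ is Polish.

As in \cite{Sch}, give the class of local rings the \emph{jet semi-metric} $\delta$, defined by \eqref{eq:d} with $\cong$ in place of $\approx$. Then $d([R],[S])\leq\delta(R,S)$. Hence $R\mapsto[R]$ is a continuous map to a Polish space whose fibers are the similarity classes, and similarity is smooth.
\end{proof}

\section{Variants}\label{s:var}

It remains to compare our definitions with the wording of \cite{Sch}. Write $R\approx_0S$ if $R$ and $S$ have a common scalar extension. The equivalence relation generated by $\approx_0$ is $\approx$, so the two agree if $\approx_0$ is transitive.

The distance in \cite{Sch} is introduced as the infimum $D$ of $\delta$ over representatives of the two classes, and formula \eqref{eq:d} appears there as Lemma~6.1. Clearly $d\leq D$. Since $D([R],[J^nR])\leq2^{-n}$, every non-archimedean semi-metric on $\Sim$ bounded by $D$ is bounded by $d$. Thus $d=D$ whenever $D$ is non-archimedean.

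\subsection*{Residue characteristic zero}
Here $\approx_0$ equals $\approx$, and $D$ equals $d$. To see this, let $R$ be complete with coefficient field $\kappa$ of characteristic zero. For a field extension $\lambda$ of $\kappa$, let $R_\lambda$ be the $\m$-adic completion of $R\otimes_\kappa\lambda$, a scalar extension of $R$. If $T$ is any complete scalar extension of $R$ with residue field $\lambda$, then $\kappa$ lies in a coefficient field of $T$ \cite[Theorem 28.3]{Mat}. The resulting map $R_\lambda\to T$ is bijective on graded rings, and hence bijective.

Any two extensions of $\kappa$ embed in a third, so any two scalar extensions of $R$ have a common one, and $\approx_0$ is transitive. Moreover, if $R$ and $S$ are complete and $T$ is a common scalar extension of $J^nR$ and $J^nS$ with residue field $\lambda$, then $J^nR_\lambda\cong T\cong J^nS_\lambda$. This gives $D=d$.

\subsection*{Positive residue characteristic}
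Over an inseparable extension of the residue field, a complete scalar extension need not be unique, contrary to \cite[Proposition 3.4]{Sch}.

\begin{example}\label{E:p}
The relation $\approx_0$ is not transitive. Let $\kappa:=\mathbb F_p(t)$ and $\lambda:=\mathbb F_p(s)$. Define two maps $\kappa[[x,y]]\to\lambda[[u,y]]$ by $x\mapsto u+sy$ and $y\mapsto y$, together with $t\mapsto s^p$ for the first and $t\mapsto s^p+y$ for the second. Both are scalar extensions by Lemma~\ref{L:crit}. They send $x^p-ty^p$ to $u^p$ and to $u^p-y^{p+1}$, respectively. So
\[
S_1:=\lambda[[u,y]]/(u^p)\qquad\text{and}\qquad S_2:=\lambda[[u,y]]/(u^p-y^{p+1})
\]
are both scalar extensions of $R:=\kappa[[x,y]]/(x^p-ty^p)$, and $S_1\approx_0R\approx_0S_2$.

Suppose that $(T,\n)$ is a common scalar extension of $S_1$ and $S_2$. From $S_1$ we get an element $v\in\n\setminus\n^2$ with $v^p=0$. From $S_2$ we get generators $u,y$ of $\n$ with $u^p=y^{p+1}$, where $y\notin\n^2$ and, by flatness, $y$ is not a zero-divisor. Write $v=\alpha u+\beta y$. Then $0=v^p=y^p(\alpha^py+\beta^p)$, so $\beta^p=-\alpha^py$. Hence $\beta\in\n$, which forces $\alpha$ to be a unit. But then $y=-(\beta/\alpha)^p\in\n^2$, a contradiction.
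\end{example}

So $\approx_0$ itself has no quotient space, and any equivalence relation that respects scalar extensions must identify the multiple line $S_1$ with the cusp $S_2$. The three assertions of \S\ref{s:sim} nevertheless remain true for $\approx_0$. The third, Lemma~\ref{L:count}, is already in this form. The other two follow from Lemma~\ref{L:crit} and the ultraproduct idea of \cite{Sch}.

\begin{proposition}
If $J^nR\approx_0J^nS$ for all $n$, then $R\approx_0S$. If $(R_w)$ is a sequence such that, for each $n$, $J^nR_v\approx_0J^nR_w$ for all large $v,w$, then there is a local ring $L$ such that, for each $n$, $J^nL\approx_0J^nR_v$ for all large $v$.
\end{proposition}

\begin{proof}
Fix a non-principal ultrafilter on $\mathbb N$. Given local rings $(T_w,\n_w)$ of bounded embedding dimension, filter their ultraproduct by the ultraproducts of the $\n_w^n$, and let $T_\sharp$ be its completion. By Lemma~\ref{L:compl}, this is a local ring, and $J^nT_\sharp$ and $\gr_nT_\sharp$ are the ultraproducts of the $J^nT_w$ and of the $\gr_nT_w$.

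A basis of $\gr_nT_\sharp$ is obtained from bases of almost all $\gr_nT_w$, as these have bounded dimension. So Lemma~\ref{L:crit} has two consequences. Scalar extensions $U_w\to T_w$ induce a scalar extension $U_\sharp\to T_\sharp$. Local maps $U\to T_w$ induce a scalar extension $U\to T_\sharp$, provided that for each $n$ almost all $J^nU\to J^nT_w$ are scalar extensions.

For the first assertion, let $T_w$ be a common scalar extension of $J^wR$ and $J^wS$. Then $T_\sharp$ is one of $R$ and $S$. For the second, put $L:=R_\sharp$, and fix $n$ and a large $v$. For large $w$, let $T_w$ be a common scalar extension of $J^nR_v$ and $J^nR_w$. Then $T_\sharp$ is one of $J^nR_v$ and $J^nL$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AM} M.~F. Atiyah and I.~G. Macdonald, \emph{Introduction to commutative algebra}, Addison-Wesley, 1969.

\bibitem{vdD} L.~van den Dries, \emph{Isomorphism of complete local noetherian rings and strong approximation}, Proc. Amer. Math. Soc. \textbf{136} (2008), 3435--3448.

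\bibitem{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique III, premi\`ere partie}, Publ. Math. IH\'ES \textbf{11} (1961).

\bibitem{Mat} H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem{RS} D.~Rees and J.~D. Sally, \emph{General elements and joint reductions}, Michigan Math. J. \textbf{35} (1988), 241--254.

\bibitem{Sch} H.~Schoutens, \emph{Classifying singularities up to analytic extensions of scalars}, arXiv:math/0508236. All references are to the arXiv version.

\bibitem{Ser} J.-P. Serre, \emph{Local fields}, Springer, 1979.

\end{thebibliography}

\end{document}
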